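\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Ee}{{\mathcal E}}

\begin{document}
\title[Panel sums and oppositeness modules]{Panel sums in buildings and the simplicity of oppositeness modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin proved that oppositeness of flags in the building of a finite group of Lie type defines, in the natural characteristic, a map of permutation modules with simple image, and he identified that image. His proof rests on the Carter--Lusztig construction of the simple modules. We give a short direct proof. The functions in the image sum to zero over certain panels, and these linear equations have, up to scalars, only one solution fixed by a Sylow $p$-subgroup. This yields both the simplicity of the image and its characterization. The only tools are the elementary properties of BN-pairs and the existence of fixed vectors for $p$-groups.
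\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is any field of characteristic $p>0$, and $(B,N)$ is a split BN-pair of characteristic $p$ in a finite group $G$. Thus $B=UH$, where $H=B\cap N$ and $U$ is a normal $p$-subgroup of $B$. The Weyl group $W=N/H$ has Coxeter generators $w_i$, $i\in I$, length function $\ell$ and longest element $w_0$. A subset $J\subseteq I$ determines the subgroups $W_J=\langle w_j\mid j\in J\rangle$ and $P_J=BW_JB$, and we write $P_i$ for $P_{\{i\}}=B\cup Bw_iB$. In the building of $G$, the cosets $P_Jg$ are the \emph{objects of cotype $J$}, the cosets $Bg$ are the \emph{chambers}, and the cosets $P_ig$ are the \emph{$i$-panels}.

Sin \cite[Theorem 4.1]{Sin} showed that the incidence map of an oppositeness relation between such objects has a simple $kG$-module as its image, and characterized this module by its $U$-fixed vectors. The result is restated as Theorem~\ref{main} below. It makes the $p$-ranks of oppositeness matrices accessible to representation theory, and was used in this way in \cite{ISX} to bound partial spreads and partial ovoids.

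The proof in \cite{Sin}, which is the only one for the general case that we know of, starts from a theorem of Carter and Lusztig \cite[Theorem 7.1]{CL}. That theorem says that a certain product of Hecke operators, formed from a reduced expression for $w_0$, has simple image. The product is expanded, and a count of cosets relates it to the incidence map. Simplicity is thus inherited from \cite{CL}, and the uniqueness assertion comes from the classification of simple $kG$-modules.

The proof given here uses neither the Carter--Lusztig theorem nor the classification, and no Hecke operators are multiplied. Its one computation is a sum over a single panel (Lemma~\ref{panel}). From modular representation theory it needs only the fact that a finite $p$-group acting linearly on a nonzero $k$-vector space fixes a nonzero vector.

The ingredients have a long history. Detecting submodules by their $U$-fixed vectors is the method of Curtis \cite{Curtis} and Richen \cite{Richen}. Our panel sums are the operators $1+T_{w_i}$ of \cite{CL}, and the module $\Ee_K$ of \S\ref{modules} is a common eigenspace of the $T_{w_i}$. The link between such eigenvalues and simple modules is central to these works and to those of Sawada \cite{Sawada} and Green \cite{Green}, so we claim no novelty for the statement of Proposition~\ref{socle}. Describing modules by relations on panels is the theme of Ronan and Smith \cite{RS}. The point of this note is that the panel equations can be solved by inspection, and that their $U$-fixed solution is a row of the oppositeness matrix.

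\section{The oppositeness map}

Let $\Ff_J$ be the permutation module on the objects of cotype $J$. We realize it as the space of functions $f:G\to k$ which are constant on each coset $P_Jg$, with the action
\[
(xf)(g)=f(gx),\qquad x,g\in G.
\]
In this way every $\Ff_J$ is a submodule of $\Ff=\Ff_\emptyset$. For $f\in\Ff$ and $w\in W$ we write $f(w)$ for the common value of $f$ on the representatives of $w$ in $N$. The characteristic function of a subset $X\subseteq G$ is denoted by $\delta_X$.

Subsets $J$ and $K$ of $I$ are \emph{opposite} if conjugation by $w_0$ carries $\{w_j\mid j\in J\}$ onto $\{w_i\mid i\in K\}$, in which case
\begin{equation}\label{opp}
w_0W_J=W_Kw_0.
\end{equation}
For such $J$ and $K$, the objects $P_Jg$ and $P_Kh$ are \emph{opposite} if $hg^{-1}\in P_Kw_0P_J$. The \emph{oppositeness map} is the $kG$-homomorphism
\[
\eta:\Ff_J\to\Ff_K,\qquad
(\eta f)(h)=\sum_{P_Jg\text{ opposite }P_Kh}f(g).
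\]
The function $\delta_{P_J}$ generates $\Ff_J$, and $\eta$ sends it to $\delta_{P_Kw_0P_J}$. Hence
\begin{equation}\label{gen}
\image\eta=kG\,\delta_{P_Kw_0P_J}.
\end{equation}

\section{Two lemmas on cosets}

Call $i\in I$ an \emph{ascent} of $w\in W$ if $\ell(w_iw)>\ell(w)$. We use the following textbook facts about BN-pairs \cite[Ch.~IV, \S2]{Bourbaki} and finite Coxeter groups \cite[\S\S1.8, 1.10, 5.5]{Humphreys}.
\begin{enumerate}
\item[(a)] $G$ is the disjoint union of the double cosets $BwB=BwU$, $w\in W$.
\item[(b)] $P_KwP_J=BW_KwW_JB$ for all $w\in W$ and all $J,K\subseteq I$.
\item[(c)] If $i$ is an ascent of $w$, then $Bw_iBw\subseteq Bw_iwB$.
\item[(d)] $\ell(ww_0)=\ell(w_0)-\ell(w)$ for all $w$, and every $w\neq w_0$ has an ascent.
\item[(e)] A reduced expression for an element of $W_K$ involves only the $w_i$ with $i\in K$.
\end{enumerate}

\begin{lemma}\label{ascent}
Let $K\subseteq I$. A right coset of $W_K$ in $W$ contains an element with an ascent outside $K$ if and only if it is different from $W_Kw_0$.
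\end{lemma}
\begin{proof}
If the coset does not contain $w_0$, then an element of maximal length in it has an ascent $i$, and $i\notin K$ by maximality. On the other hand, if $y\in W_K$ and $i$ is an ascent of $yw_0$, then $\ell(w_iy)<\ell(y)$ by (d), so $i\in K$ by (e).
\end{proof}

For $i\in I$, summation over the chambers of each $i$-panel defines a $kG$-homomorphism
\[
\sigma_i:\Ff\to\Ff_{\{i\}},\qquad (\sigma_if)(g)=\sum_{Bx\subseteq P_i}f(xg).
\]

\begin{lemma}\label{panel}
Suppose that $f\in\Ff$ is constant on each double coset $BwB$. Then $\sigma_if=0$ if and only if $f(w)=0$ for all $w\in W$ having $i$ as an ascent.
\end{lemma}
\begin{proof}
Let $q_i$ be the number of right cosets of $B$ in $Bw_iB=Bw_iU$. They are permuted transitively by the $p$-group $U$, and $q_i\neq1$ by the BN-pair axiom $w_iBw_i\neq B$. So $p$ divides $q_i$.

Let $i$ be an ascent of $w$. By (c), the panel $P_iw$ consists of the chamber $Bw$ and $q_i$ chambers lying in $Bw_iwB$. Therefore
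\[
(\sigma_if)(w)=f(w)+q_if(w_iw)=f(w).
\]
The lemma follows, since $\sigma_if$ is constant on each double coset $P_iwB=P_iw_iwB$, and $i$ is an ascent of one of $w$ and $w_iw$.
\end{proof}

\section{The image of the oppositeness map}\label{modules}

\begin{theorem}[{Sin \cite[Theorem 4.1]{Sin}}]\label{main}
Let $J$ and $K$ be opposite. Then $\image\eta$ is a simple $kG$-module. Its $U$-fixed vectors form a line, the full stabilizer of this line in $G$ is $P_J$, and $P_J$ acts trivially on the line. Every simple $kG$-module with these properties is isomorphic to $\image\eta$.
\end{theorem}

We first solve the panel equations, and then apply the answer twice: with $K$ to obtain simplicity, and with $J$ to obtain uniqueness.

\subsection*{Functions with vanishing panel sums}

For any $K\subseteq I$, put
\[
\Ee_K=\{f\in\Ff_K\mid \sigma_if=0\text{ for all }i\in I\setminus K\},
\qquad \varphi_K=\delta_{P_Kw_0B}.
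\]
Then $\Ee_K$ is a $kG$-submodule of $\Ff_K$.

\begin{proposition}\label{socle}
The space of $U$-fixed vectors of $\Ee_K$ is $k\varphi_K$. The module $kG\varphi_K$ is simple, and it is the only simple submodule of $\Ee_K$.
\end{proposition}
\begin{proof}
By (a) and (b), the $U$-fixed elements of $\Ff_K$ are the functions which are constant on each of the sets $P_KwU=BW_KwB$, and these sets correspond bijectively to the cosets $W_Kw$. By Lemma~\ref{panel}, such a function lies in $\Ee_K$ if and only if it vanishes at every $w$ with an ascent outside $K$. By Lemma~\ref{ascent}, this means exactly that it vanishes outside $P_Kw_0B$. This proves the first assertion.

Since $U$ is a $p$-group, every nonzero submodule of $\Ee_K$ contains a nonzero $U$-fixed vector, and hence contains $kG\varphi_K$. This proves the second.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

\emph{Simplicity.} By (b) and \eqref{opp} we have $P_Kw_0P_J=BW_Kw_0B=P_Kw_0B$. So \eqref{gen} says that $\image\eta=kG\varphi_K$. By Proposition~\ref{socle}, this module is simple and its space of $U$-fixed vectors is $k\varphi_K$.

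\smallskip
\emph{The stabilizer.} The function $\varphi_K=\delta_{P_Kw_0P_J}$ is fixed by $P_J$. In particular, the stabilizer of $k\varphi_K$ contains $B$, so it is a union of double cosets $BwB$. If it contains a representative $n$ of $w$, then $\varphi_K(w_0w)=(n\varphi_K)(w_0)\neq0$. Hence $w_0w\in W_Kw_0=w_0W_J$, and $w\in W_J$. Thus the stabilizer is $P_J$.

\smallskip
\emph{Uniqueness.} Let $L$ be a simple module with the stated properties, and let $v$ span its $U$-fixed line. For $i\notin J$, the vector $\sum_{Bx\subseteq P_i}x^{-1}v$ is fixed by $P_i$, so it lies in $kv$. As $P_i$ does not stabilize $kv$, we must have
\begin{equation}\label{trace}
\sum_{Bx\subseteq P_i}x^{-1}v=0\qquad\text{for all }i\notin J.
\end{equation}
For $\lambda$ in the dual module $L^*$, define $f_\lambda(g)=\lambda(g^{-1}v)$. Since $v$ is nonzero and fixed by $P_J$, the map $\lambda\mapsto f_\lambda$ is a nonzero $kG$-homomorphism $L^*\to\Ff_J$. Its image lies in $\Ee_J$, because for $i\notin J$ equation \eqref{trace} gives
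\[
(\sigma_if_\lambda)(g)=\lambda\Bigl(g^{-1}\sum_{Bx\subseteq P_i}x^{-1}v\Bigr)=0.
\]
As $L^*$ is simple, Proposition~\ref{socle} shows that $L^*\cong kG\varphi_J$. The same argument applies to $\image\eta$ in place of $L$. Hence $L^*\cong(\image\eta)^*$, and so $L\cong\image\eta$.
\qed

\section{Remarks and examples}

The proof is complete, and nothing in this section is needed for it.

\begin{remark}
In \cite{Sin} it is taken as known that the $U$-fixed vectors of a simple module form a line. For the modules concerned, this too can be recovered here: \emph{every simple $kG$-module $L$ with a nonzero $B$-fixed vector $z$ is the image of an oppositeness map, up to isomorphism.} We use the maximal length argument familiar from the Curtis--Richen theory.

Put $z_w=\sum_{gB\subseteq BwB}gz$, so that $z_1=z$. Choose $w$ of maximal length with $z_w\neq0$, let $J$ be its set of ascents, and let $v=z_w$. This vector is fixed by $B$. For $i\in J$ we have $v=z_w+z_{w_iw}=\sum_{gB\subseteq P_iwB}gz$, which is fixed by $P_i$. So $P_J$ fixes $v$. For $i\notin J$ we have $\sigma_i\delta_{BwB}=0$ by Lemma~\ref{panel}, whence
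\[
\sum_{Bx\subseteq P_i}x^{-1}v=\sum_{gB\subseteq G}(\sigma_i\delta_{BwB})(g)\,gz=0.
\]
Thus \eqref{trace} holds, and the rest of the uniqueness argument applies without change.
\end{remark}

\begin{example}
Let $G=\SL(V)$, where $V$ has dimension at least $2$ over the field of $q$ elements, $q$ a power of $p$. Choose $K$ so that the objects of cotype $K$ are the points of the projective space of $V$. Then $\Ee_K$ consists of the functions on points whose sum over every line is zero, and $\varphi_K$ is the characteristic function of the complement of a hyperplane. It lies in $\Ee_K$ because a line has either $0$ or $q$ points off the hyperplane. Proposition~\ref{socle} says that the hyperplane complements span the smallest nonzero submodule of $\Ee_K$.
\end{example}

\begin{example}
If $J=K=\emptyset$, then $\Ee_K$ consists of the functions on chambers whose sum over every panel is zero. This is the top reduced homology of the building, which is the Steinberg module (see \cite{Solomon}). The function $\varphi_K$ is the characteristic function of the set of chambers opposite $B$.
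\end{example}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, {\it Lie Groups and Lie Algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem{CL} R. W. Carter and G. Lusztig, Modular representations of finite groups of Lie type, Proc. London Math. Soc. (3) {\bf 32} (1976), 347--384.

\bibitem{Curtis} C. W. Curtis, Modular representations of finite groups with split $(B,N)$-pairs, in {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Mathematics, Vol. 131, Springer-Verlag, Berlin, 1970, 57--95.

\bibitem{Green} J. A. Green, On a theorem of H. Sawada, J. London Math. Soc. (2) {\bf 18} (1978), 247--252.

\bibitem{Humphreys} J. E. Humphreys, {\it Reflection Groups and Coxeter Groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{ISX} F. Ihringer, P. Sin and Q. Xiang, New bounds for partial spreads of $H(2d-1,q^2)$ and partial ovoids of the Ree--Tits octagon, arXiv:1604.06172.

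\bibitem{Richen} F. Richen, Modular representations of split BN pairs, Trans. Amer. Math. Soc. {\bf 140} (1969), 435--460.

\bibitem{RS} M. A. Ronan and S. D. Smith, Sheaves on buildings and modular representations of Chevalley groups, J. Algebra {\bf 96} (1985), 319--346.

\bibitem{Sawada} H. Sawada, A characterization of the modular representations of finite groups with split $(B,N)$-pairs, Math. Z. {\bf 155} (1977), 29--41.

\bibitem{Sin} P. Sin, Oppositeness in buildings and simple modules for finite groups of Lie type, in {\it Buildings, Finite Geometries and Groups}, Springer, New York, 2012, 273--286; arXiv:1102.5404.

\bibitem{Solomon} L. Solomon, The Steinberg character of a finite group with BN-pair, in {\it Theory of Finite Groups}, Benjamin, New York, 1969, 213--221.

\end{thebibliography}
\end{document}
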